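\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}

\title[Thick sets without spectral estimates]{Failure of spectral estimates and of heat observability from thick sets on manifolds with curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a complete manifold with bounded sectional curvature, the sets which satisfy a spectral estimate, or observe the heat equation, are known to be exactly the thick sets. We show that this fails under either of the two natural weaker curvature assumptions. In every dimension $n\geq6$, we construct a complete manifold with curvature operator bounded from below and a thick set for which the spectral estimate is false. For $n\geq21$, the heat equation is not null-controllable from this set in any time. The construction also gives closed manifolds of almost non-negative curvature and bounded diameter on which the Donnelly--Fefferman growth estimate fails to be uniform, by a power of the frequency. Finally, in every dimension $n\geq4$, we construct a complete Ricci-flat manifold with a thick set which satisfies no spectral estimate. This last range of dimensions is optimal.
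\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Notation and main results}

Let $(M,g)$ be a smooth, complete, connected Riemannian manifold without boundary, with Laplacian $\Delta_g\leq0$. Let $\Pi_\Lambda$ be the spectral projector of $\sqrt{-\Delta_g}$ on $[0,\Lambda]$. To a Borel set $\omega\subset M$ we associate
\[
C_\omega(\Lambda)=\sup\Big\{\frac{\|u\|_{L^2(M)}}{\|u\|_{L^2(\omega)}}:\ 0\neq u\in\Ran\Pi_\Lambda\Big\}.
\]
The set $\omega$ satisfies a \emph{spectral estimate} if, for some $C$,
\begin{equation}\label{spec}\tag{Spec}
\forall\Lambda>0,\qquad C_\omega(\Lambda)\leq Ce^{C\Lambda}.
\end{equation}
This property implies, for every $T>0$, the \emph{observability inequality}
\begin{equation}\label{obs}\tag{Obs}
\forall u\in L^2(M),\qquad \|e^{T\Delta_g}u\|^2_{L^2(M)}\leq C_T\int_0^T\|e^{t\Delta_g}u\|_{L^2(\omega)}^2\,dt,
\end{equation}
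which is equivalent by duality to null-controllability of the heat equation from $\omega$ in time $T$. Lastly, $\omega$ is \emph{thick} if, for some $R,\delta>0$,
\begin{equation}\label{thick}\tag{Thick}
\forall z\in M,\qquad \vol(B_z(R)\cap\omega)\geq\delta\vol(B_z(R)).
\end{equation}

Deleporte and Rouveyrol \cite{DR} showed that \eqref{obs} implies \eqref{thick} whenever the Ricci curvature is bounded from below, and that \eqref{thick} implies \eqref{spec} on surfaces with hyperbolic ends. Deleporte, Lagac\'e and Rouveyrol \cite{DLR} extended the second implication to all manifolds with bounded sectional curvature. Their constant depends only on $R$, $\delta$, the dimension and the curvature bound. They ask for the largest class of manifolds on which \eqref{spec} and \eqref{thick} are equivalent, and for the geometric quantities which control the constant \cite[Questions 1 and 2]{DLR}.

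Two natural classes lie between the assumptions of \cite{DLR} and of \cite{DR}: sectional curvature bounded from below, and Ricci curvature bounded on both sides. We prove that the equivalence fails in both.

We write $\Rm\geq-K$ when the curvature operator is bounded below by $-K$. This implies that all sectional curvatures are at least $-K$. Set
\[
\alpha_n=(8/7)^{\lfloor n/3\rfloor-1},
\]
so that $\alpha_n>1$ for $n\geq6$, $\alpha_n>2$ for $n\geq21$, and $\alpha_n\to\infty$.

\begin{theorem}\label{th:sec}
Let $n\geq6$. There exist a complete $n$-manifold with $\Rm\geq-1$, a thick open subset $\omega$, a constant $c>0$ and a sequence $\Lambda_j\to\infty$ such that
\[
C_\omega(\Lambda_j)\geq\exp\big(c\Lambda_j^{\alpha_n}\big).
\]
In particular \eqref{spec} fails. If $n\geq21$, then \eqref{obs} fails for every $T>0$.
\end{theorem}

The manifold of Theorem \ref{th:sec} is assembled from the following closed examples.

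\begin{theorem}\label{th:closed}
Let $n\geq6$. There is $D_n>0$ with the following property. For every $\varepsilon>0$ there exist $c>0$, closed $n$-manifolds $M_j$ with $\Rm\geq-\varepsilon$ and diameter at most $D_n$, points $z_j\in M_j$, and non-zero solutions of $-\Delta U_j=\Lambda_j^2U_j$ on $M_j$, with $\Lambda_j\to\infty$, such that
\[
\|U_j\|_{L^p(B_{z_j}(1))}\leq\exp\big(-c\Lambda_j^{\alpha_n}\big)\|U_j\|_{L^p(M_j)},\qquad p\in\{2,\infty\}.
\]
\end{theorem}

Both results are proved in Section \ref{sec:lower}. Section \ref{sec:ricci} deals with two-sided Ricci bounds.

\begin{theorem}\label{th:ricci}
Let $n\geq4$. There exist a complete Ricci-flat $n$-manifold and a thick open subset of it for which \eqref{spec} fails. For $n=4$ the manifold is hyperk\"ahler.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item In dimension $n\leq3$, a two-sided Ricci bound is a two-sided sectional bound. By \cite{DLR} and Theorem \ref{th:ricci}, thickness therefore characterizes \eqref{spec} on all complete $n$-manifolds of bounded Ricci curvature if and only if $n\leq3$.
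\item The Donnelly--Fefferman estimate \cite{DF} bounds the relative size of an eigenfunction on a unit ball from below by $e^{-C(\Lambda+1)}$. The constant is controlled by the dimension, the diameter and two-sided sectional curvature bounds (see \cite{Ma,DLR}). By Theorem \ref{th:closed}, the upper curvature bound cannot be dropped. Nor can this be repaired by replacing $\Lambda$ with a power of $\Lambda$ independent of the dimension.
\item Our sets are thick in a strong sense: for some $R$, every ball of radius $R$ contains a unit ball which lies in $\omega$.
\item We do not claim that $\alpha_n$ or the dimensions $6$ and $21$ are optimal. We do not decide whether \eqref{obs} can fail for a thick set in a Ricci-flat manifold.
\end{enumerate}

\subsection{Context}

\subsubsection{Spectral estimates on manifolds}

In $\R^n$, the equivalence of \eqref{spec} and \eqref{thick} is the Logvinenko--Sereda theorem, in the quantitative form due to Kovrijkine \cite{Ko}. The equivalence with \eqref{obs} was found in \cite{EV,WWZZ}. On compact manifolds, spectral estimates and their use in control theory come from \cite{LR,JL}, and measurable sets were treated in \cite{BM}. Non-compact manifolds were considered by L.~Miller \cite{LM}. The sufficiency of thickness was proved for the hyperbolic plane in \cite{Ro}, and then in the generality recalled above in \cite{DR,DLR}.

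Under a Ricci lower bound alone, Rose and Tautenhahn \cite{RT} bound $C_\omega(\Lambda)$ for sets as in Remark (3), when $\Lambda$ is below an explicit threshold. On the negative side, Deng and Zhao \cite{DZ} showed that strong unique continuation can fail on singular spaces with a Ricci lower bound. Their example concerns the order of vanishing at one point, whereas \eqref{spec} concerns sets of definite size.

\subsubsection{About the ingredients of the constructions}

Fast decay on a cylinder can be produced by passing repeatedly from one Fourier mode to another, and absorbing the errors into the coefficients. This idea is due to Pli\'s \cite{Pl} and K.~Miller \cite{KM}. It was developed by Meshkov \cite{Me}, Filonov and Krymskii \cite{FK}, and Krymskii, Logunov and Pagano \cite{KLP}. It requires coefficients which oscillate quickly along the cylinder. The main new point here is a way to make such oscillations compatible with a lower curvature bound.

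For this we use an eigenfunction trapped at the end of a convex tube. Finding trapped modes within a symmetry class is a classical device \cite{ELV}. Embedded eigenvalues on manifolds of non-negative curvature were recently constructed in \cite{Emb}, and we claim no novelty for their existence. We need a deformable example with a cylindrical end, which we construct directly.

The metrics of Theorem \ref{th:ricci} are the Gibbons--Hawking metrics \cite{GH} with infinitely many poles of Anderson, Kronheimer and LeBrun \cite{AKL}. Poles which approximate a continuous charge on a curve appear in \cite{OV,Ha}.

\subsection{Strategy of proof}

In both cases we construct very accurate quasimodes supported outside $\omega$.

For Theorems \ref{th:sec} and \ref{th:closed}, consider a cylinder $\R_s\times\Sp^1_\theta\times\Sigma$, where $\Sigma$ is a convex three-dimensional cigar of width $a$ and length about $aL$. The cigar carries an eigenfunction trapped near its tips, with eigenvalue about $a^{-2}$. Deforming the tips changes this eigenvalue by a fixed proportion.

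We warp the $(s,\theta)$ directions by a function which is slightly convex along the cigar. This costs a bounded amount of negative curvature, and creates positive curvature of size $L$ at the tips. Thanks to it, the shape of the tips can oscillate about $\sqrt L$ times on a unit interval of $s$.

We then build an almost harmonic function which follows the trapped mode while its eigenvalue rises, and a mode constant on $\Sigma$ while the eigenvalue falls. Each oscillation adds about $a^{-2}$ to the square of the decay rate. With $a=L^{-7/4}$ there is enough time for each change of mode, and the rate goes from $a^{-1}$ to $a^{-8/7}$. Using $m$ cigars one after the other gives the exponent $(8/7)^m$. One more circle turns the function into an eigenfunction.

For Theorem \ref{th:ricci}, we place many poles along a circle. The circle is then very long, so that a wave of large angular momentum running along it has comparatively low frequency. Away from the circle, the wave decays at a rate given by its angular momentum.

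The Appendix states the standard geometric facts that we use.

\subsection*{Notation}

We write $\Sp^1=\R/2\pi\mathbb Z$. The constants $c,C>0$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on $n$, $\varepsilon$ and on objects fixed once and for all. They never depend on the large parameters $L$ and $k$.

\section{A lower curvature bound does not give the spectral estimate}\label{sec:lower}

\subsection{Reduction to quasimodes}

The next lemma is also used in Section \ref{sec:ricci}.

\begin{lemma}\label{lem:quasi}
Let $M$ be complete with Ricci curvature bounded from below, and let $\omega\subset M$ be open.
\begin{enumerate}
\item If every point is within a fixed distance $R_0$ of the center of a unit ball contained in $\omega$, then $\omega$ is thick.
\item Let $U_j\in C_c^\infty(M)$ vanish on $\omega$, with $\|U_j\|_{L^2}=1$ and $\|(\Delta+\lambda_j^2)U_j\|_{L^2}\leq\eta_j\leq\frac12$, where $\lambda_j\geq1$. Then $C_\omega(2\lambda_j)\geq1/(2\eta_j)$. If moreover $\eta_je^{T\lambda_j^2}\to0$, then \eqref{obs} fails at time $T$.
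\end{enumerate}
\end{lemma}

\begin{proof}
If $d(z,z')\leq R_0$, then $B_{z'}(1)\subset B_z(R_0+1)\subset B_{z'}(2R_0+1)$. So (1) follows from the Bishop--Gromov inequality.

The spectral theorem gives $\|(1-\Pi_{2\lambda_j})U_j\|\leq\eta_j$. Hence $\Pi_{2\lambda_j}U_j$ has norm at least $\frac12$ on $M$ and at most $\eta_j$ on $\omega$. Duhamel's formula gives $\|e^{t\Delta}U_j-e^{-t\lambda_j^2}U_j\|\leq t\eta_j$. Thus \eqref{obs} would imply $e^{-T\lambda_j^2}\leq(T+(C_TT^3)^{1/2})\eta_j$.
\end{proof}

\subsection{A trapped mode on a convex cigar}

We use coordinates $(x,y)\in\R\times\R^3$. The words \emph{symmetric} and \emph{odd} refer to the reflection $y_3\mapsto-y_3$. Let
\[
G_0(y)=y_1^2+y_2^2+\tfrac14y_3^2,\qquad F=\{G_0=1\}\subset\R^3,
\]
and let $E_F$ be the lowest eigenvalue of $-\Delta_F$ on odd functions.

\begin{lemma}\label{lem:tube}
There exist a smooth symmetric convex hypersurface $\Sigma_\infty\subset\R^4$, a symmetric open set $\mathcal O\Subset\Sigma_\infty\cap\{x<0\}$ and a smooth family $(h_\tau)_{0\leq\tau\leq1}$ of symmetric metrics on $\Sigma_\infty$ such that:
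\begin{enumerate}
\item $\Sigma_\infty\cap\{x\leq0\}$ is compact, and $\Sigma_\infty\cap\{x\geq0\}=[0,\infty)\times F$;
\item the $h_\tau$ have the same volume form, and equal the induced metric outside a compact subset of $\mathcal O$;
\item for each $h_\tau$ one has $|dx|^2\leq2$, $\Rm\geq0$ and $\Hess x\geq0$, and both $\Rm$ and $\Hess x$ are positive definite on $\overline{\mathcal O}$;
\item the bottom $E_\tau^\infty$ of the spectrum of $-\Delta_{h_\tau}$ on odd functions satisfies $E_0^\infty<E_1^\infty<E_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a convex surface inside $F$ whose lowest odd eigenvalue is less than $E_F$. Let $\varrho>0$ be a smooth symmetric function on $\R^3$, constant outside a compact set. For small $\eta>0$ set $G_1=G_0+\eta\varrho$ and $F_\eta=\{G_1=1\}$. At $\eta=0$, these surfaces move inwards with normal speed $\varrho/|\nabla G_0|$. Their metric therefore has derivative $-2\varrho\,\II/|\nabla G_0|$, where $\II>0$ is the second fundamental form of $F$.

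Let $\phi$ be the lowest odd eigenfunction of $F$, transported to $F_\eta$ along the normals. Then
\[
\frac{d}{d\eta}\Big|_{\eta=0}\int_{F_\eta}\big(|\nabla\phi|^2-E_F\phi^2\big)
=\int_F\frac{\varrho}{|\nabla G_0|}\Big[2\,\II(\nabla\phi,\nabla\phi)-(\tr\II)\big(|\nabla\phi|^2-E_F\phi^2\big)\Big].
\]
On the equator, $\phi=0$, and $\nabla\phi$ is tangent to the meridians and non-zero by Hopf's lemma. The principal curvatures there are $\frac14$ along the meridians and $1$ along the equator. So the bracket equals $-\frac34|\nabla\phi|^2<0$ on the equator, and the integral is negative if $\varrho$ is sufficiently concentrated near it. Fix such a $\varrho$ and a small $\eta$. Then $\Hess G_1>0$, $\min G_1<1$, $G_1\geq G_0+2\delta$ for some $\delta>0$, and $\phi$ has Rayleigh quotient less than $E_F$ on $F_\eta$.

Let $\beta$ be a smooth convex function with $\beta(r)=\max(r,0)$ for $|r|\geq\delta$, and set
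\[
G(x,y)=G_0(y)+\beta\big(G_1(y)-G_0(y)-x\big).
\]
Since $0\leq\beta'\leq1$, we have $\Hess G\geq(1-\beta')\Hess G_0+\beta'\Hess G_1\geq0$ and $\partial_xG\leq0$. Moreover $G=G_1-x$ for $x\leq\delta$, and $G=G_0$ for large $x$. Consider the convex hypersurface $\{G(x/R,y)=1\}$. As $R\to\infty$, it converges smoothly on compact sets to $\R\times F_\eta$. Multiplying $\phi$ by a slowly varying cutoff in $x$ shows that its odd spectrum starts below $E_F$ when $R$ is large. Fix such an $R$ and translate in $x$, so that (1) holds. This defines $\Sigma_\infty$, and we let $h_1$ be the induced metric.

The essential spectrum on odd functions is that of the cylindrical end, namely $[E_F,\infty)$. Hence $E_1^\infty$ is an isolated eigenvalue. Its eigenfunction $\psi$ is the Dirichlet ground state of the connected set $\{y_3>0\}$.

If $\mathbf n$ is the inner normal, then $\Hess x=\langle\partial_x,\mathbf n\rangle\II\geq0$ and $\Rm=\Lambda^2\II\geq0$. Both are positive definite at the point where $x$ is minimal. Let $\mathcal O$ be a small symmetric neighborhood of this point. The point lies in $\{y_3=0\}$, so $d\psi\neq0$ there. Let $\zeta\geq0$ be a symmetric function in $C_c^\infty(\mathcal O)$ which is positive at this point, and consider the trace-free self-adjoint endomorphism
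\[
Z=\zeta\big(\nabla\psi\otimes d\psi-\tfrac13|\nabla\psi|^2\mathrm{Id}\big).
\]
The metrics $h_1(e^{rZ}\cdot,\cdot)$ have the same volume form. The derivative at $r=0$ of the Dirichlet energy of $\psi$ is $-\frac23\int\zeta|\nabla\psi|^4<0$. It remains to set $h_\tau=h_1(e^{(1-\tau)r_0Z}\cdot,\cdot)$ with $r_0>0$ small.
\end{proof}

For large $L$, let $\Sigma_L\simeq\Sp^3$ be the double of $\Sigma_\infty\cap\{x\leq L\}$ along its boundary. We extend $x$, $y_3$, $\mathcal O$ and $h_\tau$ to the second half by reflection. A function on $\Sigma_L$ is \emph{admissible} if it is odd and invariant under the exchange of the two halves. Fix $\varepsilon\in(0,1)$, and set
\begin{equation}\label{eq:param}
a=L^{-7/4},\qquad f=1+\tfrac12\varepsilon a^2(L-x)^2,\qquad P_\tau=-\Div\big(f^2\nabla^{h_\tau}\,\cdot\,\big).
\end{equation}
The divergence refers to the common volume form. The function $f$ is smooth on $\Sigma_L$, and $f-1\to0$ uniformly with all derivatives as $L\to\infty$. In particular, local elliptic estimates for $P_\tau$ are uniform in $L$.

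\begin{lemma}\label{lem:mode}
For $\tau\in\{0,1\}$, let $E_\tau$ be the lowest eigenvalue of $P_\tau$ on admissible functions. Let $\psi_\tau$ be the normalized eigenfunction which is positive on $\{y_3>0\}$. There are $c,C_1>0$ such that, for $L$ large,
\[
E_0+c\leq E_1\leq E_F,\qquad \psi_\tau/y_3\geq e^{-C_1L},
\]
and all other admissible eigenvalues of $P_\tau$ are at least $E_\tau+c$. Each derivative of $\psi_\tau$ is bounded uniformly in $L$.
\end{lemma}

\begin{proof}
For the claims on eigenvalues we may replace $f$ by $1$, by the min-max principle. Cutting off the ground state of $\Sigma_\infty$ gives $\limsup E_\tau\leq E_\tau^\infty$. Conversely, let $\psi$ be a normalized admissible eigenfunction with eigenvalue at most $E_F-b^2$, where $b>0$ is fixed. The function $I(x)=\int_F\psi(x,\cdot)^2$ satisfies $I''\geq2b^2I$ on $[0,L]$ and $I'(L)=0$. Hence $I(x)\lesssim e^{-bx}$. Such eigenfunctions, restricted to one half, therefore converge in $L^2$ along subsequences to odd eigenfunctions on $\Sigma_\infty$, and orthogonality passes to the limit. Since $E_\tau^\infty$ is the lowest odd eigenvalue and is simple, we obtain $E_\tau\to E_\tau^\infty$ and a uniform gap.

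Elliptic estimates bound each derivative of $\psi_\tau$ by $C\sup\psi_\tau$, and $L^{-1/2}\lesssim\sup\psi_\tau\lesssim1$. The maximum is thus attained in $\{y_3\geq c_1\}$ for some small fixed $c_1>0$. Any two points of this set are joined by a Harnack chain of $O(L)$ balls of fixed radius. So $\psi_\tau\geq e^{-CL}$ on it. Hopf's barrier then gives $\psi_\tau\gtrsim e^{-CL}y_3$ on $\{0\leq y_3\leq c_1\}$.
\end{proof}

\subsection{Oscillating metrics with curvature bounded below}

We now work on $\R_s\times\Sp^1_\theta\times\Sigma_L$. Unless otherwise stated, $C^r$ norms and divergences refer to the metric $ds^2+d\theta^2+h_0$.

Fix $\chi\in C_c^\infty((0,3),[0,1])$ equal to $1$ on $[1,2]$. From now on
\[
f=1+\tfrac12\varepsilon\chi(s)a^2(L-x)^2,
\]
which agrees with \eqref{eq:param} for $s\in[1,2]$. We use two time scales,
\[
T_0=A_0L^{-1/2},\qquad T_1=A_1L^{-1/2},\qquad 1\leq A_0\leq A_1.
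\]
The constant $A_0$ is chosen first, then $A_1$, and finally $L$ is taken large. A \emph{schedule} is a smooth function $\tau:\R\to[0,1]$ supported in $[1,2]$, with $|\tau'|\leq10/T_0$ and $|\tau''|\leq10/T_0^2$. A schedule can pass from $0$ to $1$, or back, in time $T_0$. It defines a metric
\[
\hat g=f^2(ds^2+d\theta^2)+a^2h_{\tau(s)}.
\]
The volume form of $h_\tau$ is independent of $\tau$, so
\begin{equation}\label{eq:L}
\cL:=f^2\Delta_{\hat g}=\Div(\cA\,d\,\cdot),\qquad
\cA=\partial_s\otimes\partial_s+\partial_\theta\otimes\partial_\theta+a^{-2}f^2h_{\tau(s)}^{-1}.
\end{equation}
For $s\in[1,2]$ this reads $\cL=\partial_s^2+\partial_\theta^2-a^{-2}P_{\tau(s)}$.

\begin{lemma}\label{lem:curv}
If $A_0$ is large enough, then $\Rm(\hat g)\geq-2\varepsilon-o(1)$ as $L\to\infty$, uniformly over all schedules.
\end{lemma}

\begin{proof}
Write $H=a^2h_{\tau(s)}$, $g'=f^2ds^2+H$, $\nu=f^{-1}\partial_s$ and $\II=\partial_sH/(2f)$. In this proof, norms refer to $g'$. We have $|\nabla^Hf|\lesssim aL$ and
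\[
\Hess_Hf=\varepsilon\chi a^2\big(dx\otimes dx-(L-x)\Hess x\big)\leq2\varepsilon H.
\]
On $[1,2]\times\mathcal O$, Lemma \ref{lem:tube} gives the stronger bounds $\Hess_Hf\leq-cLH$ and $\Rm(H)\geq ca^{-2}$. The tensor $\II$ is supported in this set, and
\[
|\II|\lesssim T_0^{-1},\qquad|\nabla^H\II|\lesssim(aT_0)^{-1},\qquad|\partial_s\II|\lesssim T_0^{-2}.
\]

We apply \eqref{eq:gauss}. Outside $[1,2]\times\mathcal O$, the operator $\Rm(g')$ is block diagonal, with blocks $\Rm(H)\geq0$ and $-f^{-1}\Hess_Hf\geq-2\varepsilon$. On $[1,2]\times\mathcal O$, take a bivector $\xi+X\wedge\nu$ with $\xi$ and $X$ tangent to $\Sigma_L$. The quadratic form $\Rm(g')$ on it is at least
\[
\Big(\frac c{a^2}-\frac{CL}{A_0^2}\Big)|\xi|^2-\frac{C\sqrt L}{aA_0}|\xi||X|+\Big(cL-\frac{CL}{A_0^2}\Big)|X|^2,
\]
with $c,C$ independent of $A_0$. As $L\leq a^{-2}$, this is non-negative for $A_0$ large.

By \eqref{eq:warp}, it remains to bound $\Hess_{g'}f$ from above. We use \eqref{eq:hess}. Since $(\nu f)\II=0$, the tangential part is $\Hess_Hf\leq2\varepsilon H$. The other components are $O(aL+aLT_0^{-1})=O(L^{-1/4})$.
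\end{proof}

We fix $A_0$ as in this lemma.

\subsection{Passing from one mode to another}

Let $C_0=(1+E_F)^{1/2}$. A \emph{mode} is a function $be^{-\mu s}\Psi$ with $b>0$ and $\mu\leq C_0L^2$, of one of the following types, where $j\geq1$ is an integer:
\begin{itemize}
\item a \emph{flat mode}: $\Psi=\cos j\theta$ and $\mu=j$;
\item a \emph{trapped mode} at level $\tau\in\{0,1\}$: $\Psi=\psi_\tau\cos j\theta$ and $\mu=(j^2+a^{-2}E_\tau)^{1/2}$.
\end{itemize}
We call $\mu$ its \emph{rate} and $be^{-\mu s}$ its \emph{amplitude} at time $s$. By \eqref{eq:L}, flat modes solve $\cL u=0$ everywhere, for every schedule. A trapped mode at level $\tau$ solves it on the subintervals of $[1,2]$ where the schedule equals $\tau$.

A smooth function $u$ on $I\times\Sp^1\times\Sigma_L$, where $I$ is a compact interval, is a \emph{corrected solution} if
\begin{equation}\label{eq:corrected}
\cL u+\Div(B\,du)+Qu=0,\qquad\|B\|_{C^2}+\|Q\|_{C^2}\leq e^{-L},
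\end{equation}
for some smooth symmetric contravariant tensor $B$ and some smooth function $Q$, both vanishing near the ends of $I$. Corrected solutions on adjacent intervals can be glued if they equal the same mode near the common end.

\begin{lemma}\label{lem:correct}
There is $C_2$ such that the following holds for large $L$. Let $e^{-\mu s}\Psi$ be a mode annihilated by $\cL$ on an interval $I$. Let $u=e^{-\mu s}(\Psi+r)$ be smooth, with $\|r\|_{C^9}\leq e^{-C_2L}$ on $I$ and $\cL u=0$ near the ends of $I$. Then $u$ is a corrected solution.
\end{lemma}

\begin{proof}
Set $v=\Psi+r$ and $\varphi=-e^{\mu s}\cL u$, so that $\|\varphi\|_{C^7}\leq L^Ce^{-C_2L}$. We look for $B$ tangent to the slices $\Sp^1\times\Sigma_L$. Then \eqref{eq:corrected} becomes
\begin{equation}\label{eq:solve}
\Div(B\,dv)+Qv=\varphi.
\end{equation}
For any tangential symmetric tensor $Z$ and any function $q$,
\begin{equation}\label{eq:quadratic}
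Z(dv,dv)+qv=\Div(vZ\,dv)+\big(q-\Div(Z\,dv)\big)v.
\end{equation}
So we can solve \eqref{eq:solve} for right-hand sides of the form $Z(dv,dv)+qv$.

Let $\delta=e^{-C_1L}$ and assume $C_2\geq3C_1$. Let $W=v^2+|d'v|^2$, where $d'$ is the differential along the slices. With a cutoff function of $W/\delta^6$, split $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is supported in $\{W<2\delta^6\}$ and $\varphi_2$ in $\{W\geq\delta^6\}$. The term $\varphi_2=(\varphi_2/W)(v^2+|d'v|^2)$ is handled by \eqref{eq:quadratic}. For a flat mode $W\geq\frac12$, so $\varphi_1=0$.

Suppose now that $\Psi=\psi\cos j\theta$ is trapped. Near $\{y_3=0\}$, let $\partial_1=\partial_\theta$ and $\partial_2=\nabla y_3/|\nabla y_3|^2$. These vector fields commute. Write $v_p=\partial_pv$ and $v_{pq}=\partial_p\partial_qv$. At a point where $W<2\delta^6$, we have $\psi^2\leq\Psi^2+(\partial_\theta\Psi)^2\lesssim\delta^6$. Lemma \ref{lem:mode} then gives successively
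\[
|y_3|\lesssim\delta^2,\qquad\partial_2\psi\geq\delta/2,\qquad|\cos j\theta|=|\partial_2\Psi|/\partial_2\psi\lesssim\delta^2.
\]
Therefore $|v_{12}|\geq j\delta/4$, $|v_{11}|\lesssim j^2\delta^3$ and $|v_{22}|\lesssim\delta^2$. It follows that $|\det(v_{pq})|\geq\delta^2/32$.

Let $(S^{pq})$ be the inverse of $(v_{pq})$ on $\{W<2\delta^6\}$. Set
\[
S=\sum S^{pq}\partial_p\otimes\partial_q,\qquad X=S\,dv,\qquad\cD w=\Div(wX).
\]
Then $Xv_p=v_p$. The components of $X$ and the function $\Div X-2$ are linear combinations of $v_1,v_2$ with smooth coefficients. Hence so is $(\cD-2)w$, for every $w$. Also,
\[
(\cD-3)(wv_p)=v_p(\cD-2)w.
\]
Together these facts give $(\cD-3)(\cD-2)\varphi_1=Z(dv,dv)$ for an explicit tangential symmetric tensor $Z$. Expanding the left-hand side,
\[
6\varphi_1=\Div\big((5\varphi_1-\cD\varphi_1)S\,dv\big)+Z(dv,dv).
\]
With \eqref{eq:quadratic}, this solves \eqref{eq:solve}.

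The resulting $B$ and $Q$ are linear differential expressions in $\varphi$ of order at most three, so they vanish near the ends of $I$. Their coefficients involve at most five derivatives of $v$, and the only denominators are powers of $\delta$, of $W\geq\delta^6$ and of $\det(v_{pq})$. Thus $\|B\|_{C^2}+\|Q\|_{C^2}\leq e^{CL}\|\varphi\|_{C^7}$, with $C$ independent of $C_2$. We conclude by taking $C_2$ large.
\end{proof}

We say that one can \emph{pass} from a mode to another in time $T$ if, on any subinterval of $[1,2]$ of length $T$, there is a corrected solution which equals the first mode near the left end and a positive multiple of the second near the right end, with final amplitude at most the initial one. In the next two proofs, we translate $s$ for convenience, and $c,C$ are independent of $A_1$. Set
\[
\gamma=\tfrac18a^{-2}(E_1-E_0),\qquad\text{so that}\quad cL^{7/2}\leq\gamma\leq\tfrac18E_FL^{7/2}.
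\]

\begin{lemma}[Slowing down]\label{lem:switch}
Let $A_1$ and then $L$ be large. Keep the schedule constant, equal to $0$ or $1$. Consider two modes which solve $\cL u=0$, with rates satisfying $\mu_1^2-\mu_2^2\geq\gamma$. Then one can pass from the first to the second in time $4T_1$.
\end{lemma}

\begin{proof}
On $[-2T_1,2T_1]$, set $u=\chi_1(s)e^{-\mu_1s}\Psi_1+\chi_2(s)e^{-\mu_2s}\Psi_2$. Here $\chi_2$ goes from $0$ to $1$ inside $(-2T_1,-T_1)$, and $\chi_1$ goes from $1$ to $0$ inside $(T_1,2T_1)$. Outside these two intervals, $\cL u=0$. On the first, $u=e^{-\mu_1s}(\Psi_1+r)$ with $r=\chi_2e^{(\mu_1-\mu_2)s}\Psi_2$. On the second, $u=e^{-\mu_2s}(\Psi_2+r)$ with $r=\chi_1e^{-(\mu_1-\mu_2)s}\Psi_1$. Since
\[
(\mu_1-\mu_2)T_1\geq\frac{\gamma T_1}{2C_0L^2}\geq cA_1L,
\]
we have $\|r\|_{C^9}\leq L^Ce^{-cA_1L}$ in both cases, and Lemma \ref{lem:correct} applies.
\end{proof}

\begin{lemma}[Speeding up]\label{lem:ride}
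Let $A_1$ and then $L$ be large. Consider the trapped modes at levels $0$ and $1$ with the same index $j\geq a^{-1}$. One can pass from the first to the second in time $3T_0+2T_1$, with a schedule going from $0$ to $1$.
\end{lemma}

\begin{proof}
Denote the rates by $\mu_0,\mu_1$. Let $\tau(s)=0$ for $s\leq2T_0$ and $\tau(s)=1$ for $s\geq3T_0$. By the Lax--Milgram theorem, there is a unique $w\in H^1((0,\infty)\times\Sigma_L)$ with
\[
\partial_s^2w=(j^2+a^{-2}P_{\tau(s)})w,\qquad w(0)=\psi_0.
\]
It is smooth and admissible, and $\cL(w\cos j\theta)=0$ on our interval. By the maximum principle, $w\geq0$ on $\{y_3>0\}$. Since $P_\tau\geq0$, the $L^2(\Sigma_L)$ norm satisfies $\|w\|''\geq j^2\|w\|$ wherever it is positive. Thus
\begin{equation}\label{eq:upper}
\|w(s)\|\leq e^{-js}.
\end{equation}
We show that $w$ is very close to a single mode at each end of the interval.

\emph{The left end.} Let $z=w-e^{-\mu_0s}\psi_0$, and let $\mathcal M=(j^2+a^{-2}P_0)^{1/2}$, which is at least $\mu_0$ on admissible functions. On $[0,2T_0]$,
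\[
z(s)=\frac{\sinh(s\mathcal M)}{\sinh(2T_0\mathcal M)}z(2T_0),\qquad\|z(2T_0)\|\leq2e^{-2jT_0}.
\]
Note that $\mu_0T_0\geq jT_0\geq L^{5/4}$. By the spectral theorem and elliptic estimates, for $s\leq T_0$ the derivatives of $z$ of order at most $9$ are bounded by $L^Ce^{-\mu_0(2T_0-s)}e^{-2jT_0}$. Therefore
\begin{equation}\label{eq:left}
\|e^{\mu_0s}z\|_{C^9([0,T_0]\times\Sigma_L)}\leq L^Ce^{-2L^{5/4}}.
\end{equation}

\emph{The right end.} Let $\eta=a^{-2}/j$. As $j\geq a^{-1}$, the function $E\mapsto(j^2+a^{-2}E)^{1/2}$ has derivative comparable to $\eta$ on bounded subsets of $[0,\infty)$. For $s\geq3T_0$, write
\[
w(s)=be^{-\mu_1(s-3T_0)}\big(\psi_1+\tilde z(s)\big),\qquad b=\langle w(3T_0),\psi_1\rangle,\qquad\tilde z(s)\perp\psi_1.
\]
We have $b\leq1$ by \eqref{eq:upper}, and we need a lower bound.

Fix a small ball $\mathcal B\Subset\{y_3>0,\ 0<x<1\}$, on which $P_\tau$ does not depend on $\tau$. Let $\phi>0$ be the Dirichlet ground state of $P_\tau$ in $\mathcal B$, with $\sup\phi=1$. Its eigenvalue $E_{\mathcal B}$ is bounded, and $\int\phi\geq c$. Set $\mu_{\mathcal B}=(j^2+a^{-2}E_{\mathcal B})^{1/2}\leq j+C\eta$. On $(0,\infty)\times\mathcal B$, the function $e^{-\mu_{\mathcal B}s}\phi$ solves the same equation as $w$. By Lemma \ref{lem:mode} and the maximum principle, $w\geq e^{-CL}e^{-\mu_{\mathcal B}s}\phi$ there. Since $w\psi_1\geq0$ everywhere, and $\psi_1\geq e^{-CL}$ on $\mathcal B$, we get
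\[
b\geq e^{-CL-C\eta T_0}e^{-3jT_0}.
\]

By the gap in Lemma \ref{lem:mode}, the components of $w$ orthogonal to $\psi_1$ decay for $s\geq3T_0$ at rates at least $\mu_1+c\eta$. With \eqref{eq:upper}, the spectral theorem and elliptic estimates, this gives
\begin{equation}\label{eq:right}
\|\tilde z\|_{C^9([3T_0+T_1,\infty)\times\Sigma_L)}\leq L^C\exp\big(CL+(CA_0-cA_1)\eta L^{-1/2}\big).
\end{equation}
Since $j\leq C_0L^2$, we have $\eta L^{-1/2}\geq L/C_0$. So the right-hand side is at most $e^{-2C_2L}$ for $A_1$ large.

Finally, modify $w$ by cutting off $z$ on $[0,T_0]$ and $\tilde z$ on $[3T_0+T_1,3T_0+2T_1]$, so that these remainders disappear near the two ends. Multiply by $\cos j\theta$. By \eqref{eq:left} and \eqref{eq:right}, Lemma \ref{lem:correct} applies on both cutoff intervals.
\end{proof}

We now combine these lemmas to raise the decay rate by a power.

\begin{proposition}\label{prop:stage}
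For every sufficiently large integer $k$, define $L$ by $k=C_0L^{7/4}$ and let $H_k=a^2h_0$. There exist an integer $k'\geq ck^{8/7}$, and a smooth metric $g$ and smooth real functions $V,u$ on $\R\times\Sp^1\times\Sigma_L$, such that:
\begin{enumerate}
\item $g=ds^2+d\theta^2+H_k$ and $V=0$ for $s$ outside a compact subset of $(0,3)$, and $g$ is everywhere within a factor $2$ of this product metric;
\item $\Rm(g)\geq-3\varepsilon$ and $\|V\|_{C^2(g)}\leq1$;
\item $\Delta_gu+Vu=0$;
\item $u=e^{-ks}\cos k\theta$ for $s\leq1$, and $u=be^{-k'(s-3)}\cos k'\theta$ for $s\geq2$, with $0<b\leq1$.
\end{enumerate}
Moreover $(\Sigma_L,H_k)$ has $\Rm\geq0$ and diameter at most $1$.
\end{proposition}

\begin{proof}
Suppose that at some time $\tau=0$ and $u$ is a flat mode of rate $\kappa\geq k$, with $\kappa^2+7\gamma\leq C_0^2L^4$. Consecutive squares below $C_0^2L^4$ differ by $O(L^2)$, which is $o(\gamma)$. Also $\kappa^2-2\gamma-a^{-2}E_0\geq k^2-a^{-2}E_F=a^{-2}$. So there are integers $j\geq a^{-1}$ and $\kappa'\geq1$ with
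\[
j^2+a^{-2}E_0\in[\kappa^2-2\gamma,\kappa^2-\gamma],\qquad\kappa'^2\in[\kappa^2+4\gamma,\kappa^2+5\gamma].
\]
We perform the following cycle.
\begin{itemize}
\item Pass to the trapped mode of index $j$ at level $0$, by Lemma \ref{lem:switch}.
\item Pass to level $1$, by Lemma \ref{lem:ride}. The square of the rate increases by $8\gamma$, and now lies in $[\kappa^2+6\gamma,\kappa^2+7\gamma]$.
\item Pass to the flat mode of rate $\kappa'$, by Lemma \ref{lem:switch}.
\item Bring $\tau$ back to $0$ in time $T_0$. The flat mode remains an exact solution.
\end{itemize}
A cycle takes time at most $14T_1$, and does not increase the amplitude.

Start at $s=1$ from $e^{-ks}\cos k\theta$, and perform $\lfloor1/(14T_1)\rfloor$ cycles. This number lies between $cL^{1/2}$ and $L^{1/2}$. Throughout,
\[
\kappa^2+7\gamma\leq k^2+(5L^{1/2}+7)\gamma\leq C_0^2L^4,
\]
so each cycle is allowed. The final rate satisfies $k'^2\geq4c\gamma L^{1/2}\gtrsim L^4$, that is, $k'\gtrsim k^{8/7}$. Extending the first and last flat modes, we obtain a schedule and a solution of \eqref{eq:corrected} on the whole cylinder which satisfies (4).

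It remains to absorb $B$ into the metric. Let $J=\det(\mathrm{Id}+\cA^{-1}B)$, and define
\[
g^{-1}=J^{-1/3}f^{-2}(\cA+B),\qquad V=J^{-1/3}f^{-2}Q.
\]
The dimension is $5$, so $d\vol_g=J^{1/3}d\vol_{\hat g}$. Hence $J^{1/3}f^2\Delta_g=\Div((\cA+B)\,d\,\cdot)$, which gives (3). The $C^2$ norms of $\hat g$ and $\hat g^{-1}$ are at most $L^C$, while those of $g-\hat g$ and $V$ are at most $L^Ce^{-L}$. With Lemma \ref{lem:curv}, this gives (1) and (2). The diameter of $H_k$ is $O(aL)=o(1)$.
\end{proof}

\subsection{Closed manifolds}

\begin{proof}[Proof of Theorem \ref{th:closed}]
Taking products with circles, we may assume that $n=3m+3$ with $m\geq1$. It is enough to obtain $\Rm\geq-4\varepsilon$. Let $k_0=k$ be large, and define $k_i=k_{i-1}'$ for $1\leq i\leq m$ by Proposition \ref{prop:stage}. Then
\[
N:=k_m\geq ck^{(8/7)^m}=ck^{\alpha_n}.
\]
Let $s_*=3m+4$ and $Y=(\R/2s_*\mathbb Z)\times\Sp^1\times(\Sp^3)^m$. We define on $Y$ a metric $g_Y$ and functions $V,u$ with $\Delta_{g_Y}u+Vu=0$. They are even in $s$, so we describe them for $s\in[0,s_*]$. Unless otherwise stated, $g_Y$ is the product $ds^2+d\theta^2+H_{k_0}+\dots+H_{k_{m-1}}$.

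On $[0,1]$, fix a smooth function $\sigma$ with $\sigma(s)=0$ for $s\leq\frac14$ and $\sigma(s)=s$ for $s\geq\frac12$. Set
\[
u=e^{-k\sigma(s)}\cos k\theta,\qquad V=k^2(1-\sigma'^2)+k\sigma''.
\]

On $[3i-2,3i+1]$, for $1\leq i\leq m$, use Proposition \ref{prop:stage} with parameter $k_{i-1}$, translated in $s$, on the product of $\R\times\Sp^1$ and the $i$-th sphere. The other spheres remain Riemannian factors, on which $u$ and $V$ are constant. We multiply each solution by a constant to match the previous one. At $s=s_*-3$, the function $u$ is a flat mode of rate $N$ and amplitude $b\leq1$.

On $[s_*-3,s_*]$, let $\chi_3$ go from $0$ to $1$ inside $(s_*-3,s_*-2)$, and set
\[
u=be^{-N(s-s_*+3)}\big(1+\chi_3(s)e^{2N(s-s_*)}\big)\cos N\theta.
\]
Then $V=-\Delta u/u$ is a smooth function of $s$, of size $o(1)$ in $C^2$. For $s\geq s_*-2$ we have $V=0$ and $u=2be^{-3N}\cosh(N(s-s_*))\cos N\theta$.

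The even extensions are smooth on $Y$. We have $\Rm(g_Y)\geq-3\varepsilon$, $\|V\|_{C^2(g_Y)}\leq Ck^2$, and
\begin{equation}\label{eq:size}
u=\cos k\theta\quad\text{for }|s|\leq\tfrac14,\qquad|u|+N^{-1}|\partial_su|\leq4e^{-N}\quad\text{for }|s-s_*|\leq2.
\end{equation}

We now remove the potential. Let $d=\dim Y$ and $\Lambda=A_2k$, where $A_2$ is a large fixed integer. The map $\ell\mapsto\ell^{-2/(d-2)}(1-\ell^{-2})$ vanishes at $1$ and has derivative $2$ there. So there is a smooth function $\ell$ on $Y$ with
\[
\ell^{-2/(d-2)}(1-\ell^{-2})=V/\Lambda^2,\qquad\|\ell-1\|_{C^2(g_Y)}\leq CA_2^{-2},
\]
and $\ell=1$ where $V=0$. On $Y\times\Sp^1_t$, set
\[
g=\ell^{-2/(d-2)}g_Y+\ell^2dt^2,\qquad U=u\cos\Lambda t.
\]
Then $\Delta_g=\ell^{2/(d-2)}\Delta_{g_Y}+\ell^{-2}\partial_t^2$, and therefore
\[
-\Delta_gU=\big(\ell^{2/(d-2)}V+\ell^{-2}\Lambda^2\big)U=\Lambda^2U.
\]

By \eqref{eq:warp} and \eqref{eq:conf}, $\Rm(g)\geq-4\varepsilon$ if $A_2$ is large, independently of $k$. The metric $g$ is within a factor $4$ of the product metric, so its diameter is bounded in terms of $n$. It equals the product metric for $|s-s_*|\leq2$, and this region contains a unit ball. By \eqref{eq:size}, the $L^2$ and $L^\infty$ norms of $U$ on this region are at most $Ce^{-N}$ times the corresponding norms on $\{|s|\leq\frac14\}$. Since $N\geq c\Lambda^{\alpha_n}$, we conclude by letting $k\to\infty$.
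\end{proof}

\subsection{A complete manifold}

\begin{proof}[Proof of Theorem \ref{th:sec}]
Take the manifolds $M_j$ just constructed, with $\Rm\geq-1$, and cut them along $\{s=s_*\}$. We obtain blocks $[-s_*,s_*]\times\mathcal F$, where $\mathcal F$ is the product of a torus and $(\Sp^3)^m$. For $|s|\geq s_*-2$, the metric of the $j$-th block is a product $ds^2+H^{(j)}$.

Each $H^{(j)}$ is the product of a fixed flat torus and of manifolds $(\Sigma_L,L^{-7/2}h_0)$. We identify the various $\Sigma_L$ by stretching their cylindrical parts. Varying the parameters $L$ then gives a smooth path $(H_r)_{0\leq r\leq1}$ from $H^{(j)}$ to $H^{(j+1)}$, constant near its ends, with $\Rm(H_r)\geq0$. By \eqref{eq:gauss} and compactness, the metric $ds^2+H_{s/R_j}$ on $[0,R_j]\times\mathcal F$ has $\Rm\geq-1$ if $R_j\geq4$ is large enough. Join consecutive blocks by these necks, and attach a half-infinite product cylinder before the first block. This gives a complete metric on $M=\R\times\mathcal F$ with $\Rm\geq-1$.

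Let $\omega$ be the complement of the blocks. The $s$-lines cross each block in bounded length, so $\omega$ is thick by Lemma \ref{lem:quasi}(1). Let $\chi_4(s)$ be a fixed cutoff, equal to $1$ for $|s|\leq s_*-2$ and to $0$ for $|s|\geq s_*-1$. The function $\chi_4U_j$ is supported in the $j$-th block. With $N_j\geq c\Lambda_j^{\alpha_n}$ the corresponding value of $N$, \eqref{eq:size} gives
\[
\|(\Delta+\Lambda_j^2)(\chi_4U_j)\|_{L^2}=\|\chi_4''U_j+2\chi_4'\partial_sU_j\|_{L^2}\leq CN_je^{-N_j}\|\chi_4U_j\|_{L^2}.
\]
Lemma \ref{lem:quasi}(2) yields the lower bound on $C_\omega$ along the sequence $2\Lambda_j$. If $n\geq21$, then $\alpha_n\geq(8/7)^6>2$. In that case $N_je^{-N_j}e^{T\Lambda_j^2}\to0$ for every $T$, and \eqref{obs} fails.
\end{proof}

\section{Ricci-flatness does not give the spectral estimate}\label{sec:ricci}

In this section $\Delta$ is the Laplacian of $\R^3$, $\mathbb B_r$ is the Euclidean ball of radius $r$ centered at $0$, and $\mathbf e(\varphi)=(\cos\varphi,\sin\varphi,0)$. Define
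\[
V_N(\xi)=\frac1N\sum_{l=1}^N\frac1{|\xi-\mathbf e(2\pi l/N)|},\qquad V_\infty(\xi)=\frac1{2\pi}\int_0^{2\pi}\frac{d\varphi}{|\xi-\mathbf e(\varphi)|}.
\]
These functions are at least $(1+|\xi|)^{-1}$ everywhere, and at most $1$ for $|\xi|\geq2$. By continuity of translations, $V_N\to V_\infty$ in $L^p_{\rm loc}$ for $p<3$. The function $V_\infty$ tends to infinity logarithmically at the unit circle, and belongs to $L^p_{\rm loc}$ for all finite $p$.

\begin{lemma}\label{lem:ring}
For every $j\geq1$, there are $\lambda_j\geq j$ and a non-zero $U_j\in C_c^\infty(\mathbb B_4)$ with
\[
\|(\Delta+\lambda_j^2V_\infty)U_j\|_{L^2}\leq e^{-j\lambda_j}\|U_j\|_{L^2}.
\]
\end{lemma}

\begin{proof}
For a large integer $k$, consider the functions $u\in H_0^1(\mathbb B_4)$ whose dependence on the angle $\varphi$ around the vertical axis is $e^{ik\varphi}$. They satisfy $|\nabla u|\geq k|u|/4$. Let $\lambda^2$ be the minimum of $\int|\nabla u|^2/\int V_\infty|u|^2$ over this class. By compactness it is attained at some $u$ with $\|u\|_{L^2}=1$. Then $\Delta u+\lambda^2V_\infty u=0$ and $u\in H^2(\mathbb B_4)$.

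Since $\int V_\infty|u|^2\leq\|V_\infty\|_{L^3}\|u\|_{L^6}\|u\|_{L^2}\lesssim k^{-1}\|\nabla u\|_{L^2}^2$, we have $\lambda\to\infty$ as $k\to\infty$. On the other hand, given $A>0$, take a test function with a fixed profile supported near the unit circle, where $V_\infty\geq A$. It gives $\limsup\lambda^2/k^2\leq4/A$. Hence $\lambda/k\to0$.

We now use an Agmon estimate \cite{Ag}. Let $w=e^{k(|\xi|-2)_+/8}-1$. Then $V_\infty\leq1$ on the support of $w$, and $|\nabla w|^2\leq\frac{k^2}{32}(w^2+1)$. Testing the equation against $w^2\bar u$ gives
\[
\Big(\frac{k^2}{16}-\lambda^2\Big)\int w^2|u|^2\leq\int\big(|\nabla(wu)|^2-\lambda^2V_\infty w^2|u|^2\big)=\int|\nabla w|^2|u|^2\leq\frac{k^2}{32}\Big(1+\int w^2|u|^2\Big).
\]
So $\int w^2|u|^2\leq2$ for large $k$, and $\|u\|_{L^2(|\xi|\geq3)}\lesssim e^{-k/8}$. Cut off $u$ in the region $\frac{13}4<|\xi|<\frac{15}4$, use Caccioppoli's inequality, and mollify. We obtain $U\in C_c^\infty(\mathbb B_4)$ with $\|U\|_{L^2}\geq\frac12$ and $\|(\Delta+\lambda^2V_\infty)U\|_{L^2}\lesssim ke^{-k/8}$. Since $\lambda=o(k)$, the lemma follows by taking $k$ large.
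\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ricci}]
We treat $n=4$. The general case follows by taking the product with a flat torus, which preserves the assumptions of Lemma \ref{lem:quasi}.

Let $N_j\geq2$ be integers, to be chosen large, and let $r_j=2/N_j$. Choose points $x_j\in\R^3$ with $|x_i-x_j|\geq2^iN_i+200$ for all $i\neq j$. Let $\mathcal P$ be the set of points $x_j+r_j\mathbf e(2\pi l/N_j)$, for $j\geq1$ and $1\leq l\leq N_j$. Let $\pi:(M,g)\to\R^3$ be the Gibbons--Hawking space with potential $V(x)=\sum_{p\in\mathcal P}(2|x-p|)^{-1}$, as recalled in the Appendix.

In the coordinate $\xi=\xi_j=(x-x_j)/r_j$, we have $V|dx|^2=W_j|d\xi|^2$ with $W_j=r_j^2V$. The $j$-th circle of poles contributes exactly $V_{N_j}$ to $W_j$. The other poles contribute at most $1$ to $V$ on $\{|\xi_j|\leq100\}$. Thus
\begin{equation}\label{eq:W}
0\leq W_j-V_{N_j}\leq r_j^2\quad\text{on }\mathbb B_{100}.
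\end{equation}
Since $V_N\to V_\infty$ in $L^2(\mathbb B_4)$, we can choose $N_j$, depending only on $\lambda_j$ and $U_j$, so large that
\[
\|(\Delta+\lambda_j^2W_j)U_j\|_{L^2}\leq2e^{-j\lambda_j}\|U_j\|_{L^2}.
\]

Lift $U_j(\xi_j)$ to a function $\widetilde U_j\in C_c^\infty(M)$. On such lifts, $\Delta_g$ acts as $W_j^{-1}\Delta$, and the volume measure is a constant multiple of $W_j\,d\xi$. As $W_j\geq\frac15$ on $\mathbb B_4$,
\[
\frac{\|(\Delta_g+\lambda_j^2)\widetilde U_j\|^2_{L^2(M)}}{\|\widetilde U_j\|^2_{L^2(M)}}=\frac{\int W_j^{-1}|(\Delta+\lambda_j^2W_j)U_j|^2}{\int W_j|U_j|^2}\leq100\,e^{-2j\lambda_j}.
\]
Let $\omega$ be the complement in $M$ of the sets $\pi^{-1}\{|\xi_j|\leq4\}$, $j\geq1$. By Lemma \ref{lem:quasi}(2), $C_\omega(2\lambda_j)\geq e^{j\lambda_j}/20$ for large $j$. Hence \eqref{spec} fails.

It remains to check that $\omega$ is thick. The regions $\{|\xi_j|\leq100\}$ are disjoint, and $W_j\geq(1+|\xi|)^{-1}$. So every point above $\{|\xi_j|=20\}$ is the center of a unit ball contained in $\omega$. Now let $|\xi^0|\leq4$. By H\"older's inequality and \eqref{eq:W},
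\[
\int_{\Sp^2}\int_0^{24}W_j(\xi^0+r\upsilon)^{1/2}\,dr\,d\upsilon=\int_{|\xi-\xi^0|\leq24}\frac{W_j(\xi)^{1/2}}{|\xi-\xi^0|^2}\,d\xi\lesssim\|W_j\|_{L^{5/2}(\mathbb B_{28})}^{1/2}\lesssim1,
\]
uniformly in $j$. So some segment from $\xi^0$ to $\{|\xi|=20\}$ has bounded length for $W_j|d\xi|^2$ and meets no pole, except possibly $\xi^0$. Its horizontal lifts have the same length. Thus every point of $M\setminus\omega$ is at bounded distance from the center of a unit ball in $\omega$. Any other point is either such a center, or within distance $1$ of $M\setminus\omega$. We conclude by Lemma \ref{lem:quasi}(1).
\end{proof}

\appendix

\section{Statement of the geometric facts used in the paper}

\subsection*{Curvature formulas}

We view $\Rm$ as a quadratic form on bivectors, whose value on a unit decomposable bivector is the sectional curvature. The formulas below are standard; see for instance \cite{Pe}.

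Let $g'=f^2ds^2+H_s$ on $\R\times\Sigma$, with $\nu=f^{-1}\partial_s$ and $\II=\partial_sH/(2f)$. In the decomposition $\Lambda^2T\Sigma\oplus(T\Sigma\wedge\nu)$, the Gauss, Codazzi and Riccati equations give
\begin{equation}\label{eq:gauss}
\Rm(g')=\begin{pmatrix}\Rm(H)+O(|\II|^2)&O(|\nabla^H\II|)\\ O(|\nabla^H\II|)&-f^{-1}\Hess_Hf-f^{-1}\partial_s\II+\II^2\end{pmatrix}.
\end{equation}
In the decomposition $T\Sigma\oplus\R\nu$, with $d_\Sigma$ the differential along $\Sigma$,
\begin{equation}\label{eq:hess}
\Hess_{g'}f=\begin{pmatrix}\Hess_Hf+(\nu f)\II&d_\Sigma(\nu f)-\II(\nabla^Hf,\cdot)\\ d_\Sigma(\nu f)-\II(\nabla^Hf,\cdot)&\nu\nu f+f^{-1}|\nabla^Hf|^2\end{pmatrix}.
\end{equation}
For any manifold $(Y,g')$ and any positive function $f$ on $Y$, the warped product with a circle satisfies
\begin{equation}\label{eq:warp}
\Rm(g'+f^2d\theta^2)=\Rm(g')\oplus\big(-f^{-1}\Hess_{g'}f\big).
\end{equation}
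For a conformal change, in corresponding orthonormal frames,
\begin{equation}\label{eq:conf}
\Rm(e^{2\phi}g')=e^{-2\phi}\big(\Rm(g')+O(|\Hess\phi|+|d\phi|^2)\big).
\end{equation}
The implicit constants depend only on the dimension.

\subsection*{Gibbons--Hawking spaces \cite{GH,AKL}}

Let $\mathcal P\subset\R^3$ be non-empty, with $\sum_{p\in\mathcal P}(1+|p|)^{-1}<\infty$, and let $V(x)=\sum_{p\in\mathcal P}(2|x-p|)^{-1}$. There exist a smooth hyperk\"ahler, hence Ricci-flat, four-manifold $(M,g)$ and a smooth proper map $\pi:M\to\R^3$ with the following properties. The fiber above each point of $\mathcal P$ is a point. Above $\R^3\setminus\mathcal P$, the map $\pi$ is a principal $\Sp^1$-bundle, and
\[
g=V|dx|^2+V^{-1}\vartheta^2
\]
for a connection form $\vartheta$ with $d\vartheta=*dV$. Consequently $\pi_*\vol_g$ is a constant multiple of $V\,dx$, and $\Delta_g(U\circ\pi)=(V^{-1}\Delta U)\circ\pi$. The metric is complete, because $\pi$ is proper and $V\gtrsim(1+|x|)^{-1}$.

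\end{document}
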